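\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}\newcommand{\A}{\mathcal A}\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}\newcommand{\gc}{\gamma_c}\newcommand{\one}{\mathbf 1}
\newcommand{\eye}{\mathsf{Eye}}\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\d}{\mathrm d}\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{High-order derivatives of Gaussian multiplicative chaos:\\ exact growth and limit laws}
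\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a log-correlated Gaussian field in dimension $d$ and let $|\gamma|<\sqrt{2d}$. We show that the $k$-th derivative of $\wick{e^{\gamma X}}$ in $\gamma$ has exact order $k!\,R^{-k}k^{-\nu}$. Here $R=\sqrt d-|\gamma|/\sqrt2$, and $\nu=1+|\gamma|/\sqrt{8d}$ if $\gamma\ne0$, while $\nu=0$ if $\gamma=0$. The normalised derivative converges in law as $k\to\infty$. For $\gamma\neq0$ the limit is a stable noise controlled by the critical chaos. For $\gamma=0$ it is a white noise controlled by a mixture of all the subcritical chaos measures.

As a consequence, the Taylor series about $\gamma\ne0$ converges absolutely on the closed disc of radius $R$, and the chaos has no analytic continuation beyond the subcritical domain.
\end{abstract}

\section{Introduction}

The Gaussian multiplicative chaos (GMC) $\wick{e^{zX}}$ of a log-correlated field is analytic in $z$ on an eye-shaped domain. Jego \cite{Jeg} recently constructed its derivatives at a real point directly, and bounded their growth up to a factor $(1+\eta)^k$ for every $\eta>0$. In this article we find their exact asymptotics, both in size and in law.

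We state the result in Section \ref{SS:main}, discuss earlier work in Section \ref{SS:context} and describe the proof in Section \ref{SS:strategy}.

\subsection{Main result}\label{SS:main}

Our assumptions are those of \cite{Jeg}. The field $X$ is centred and Gaussian on a domain $D\subset\R^d$. Its covariance is $C(x,y)=-\log|x-y|+g(x,y)$, where $g\in H^s_{\rm loc}(D\times D)$ for some $s>d$. We set $X_\eps=X*\varphi_\eps$, where $\varphi\in C_c^\infty(B(0,1))$, $\int\varphi=1$ and $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$. A \emph{test function} is a bounded measurable function with compact support in $D$. It is real unless we say otherwise.

For a centred Gaussian variable $Y$, write $\wick{e^{zY}}=e^{zY-z^2\E[Y^2]/2}$ and $\wick{Y^ke^{\gamma Y}}=\partial_\gamma^k\wick{e^{\gamma Y}}$. Let $\gc=\sqrt{2d}$, and let $\eye$ be the interior of the convex hull of $[-\gc,\gc]\cup\{|z|\le\sqrt d\}$. Replacing $X$ by $-X$ if necessary, we consider only $\gamma\in[0,\gc)$. Put
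\[
a_k^\eps(f)=\frac1{k!}\int\wick{X_\eps(x)^ke^{\gamma X_\eps(x)}}\,f(x)\,\d x,\qquad R=\frac{\gc-\gamma}{\sqrt2}.
\]
We shall use the following facts from \cite{Jeg} (see also \cite{JSW,Lac1}).
\begin{itemize}
\item As $\eps\to0$, $a_k^\eps(f)$ converges in $L^1$ to a limit $a_k(f)$ that does not depend on $\varphi$.
\item The chaos $M(z;f)=\langle\wick{e^{zX}},f\rangle$ has a version that is analytic on $\eye$. Its Taylor coefficients at $\gamma$ are the $a_k(f)$.
\item For each $\eta>0$ and small $\eps$, one has $\E|a_k^\eps(f)|\le C_\eta(1+\eta)^kR^{-k}\|f\|_\infty$.
\end{itemize}
Let $M'$ be the critical chaos. It is the limit in probability of the measures $\sqrt{\pi|\log\eps|/2}\,\wick{e^{\gc X_\eps}}\d x$, for $\varphi\ge0$ \cite{JSW,Lac4}. Define
\[
p=\frac{2\gc}{\gc+\gamma}\in(1,2],\qquad
\nu=\begin{cases}\frac12+\frac1p=1+\frac{\gamma}{2\gc},&\gamma>0,\\ 0,&\gamma=0,\end{cases}
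\qquad \sigma_k=R^{-k}(k+1)^{-\nu}.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\P)$ and $v_d$ for the volume of the unit ball.

\begin{theorem}\label{T:main}
Let $\gamma\in[0,\gc)$, $q\in[1,p)$, and let $f$ be a test function supported in a compact set $K\subset D$.

\textup{(i)} There is a constant $C$, independent of $k$, $\eps$ and $f$, such that
\begin{equation}\label{E:upper}
\|a_k^\eps(f)\|_q\le C\sigma_k\|f\|_{L^2}\qquad\text{for all }k\ge0,\quad 0<\eps<1\wedge\tfrac12{\rm dist}(K,\partial D).
\end{equation}

\textup{(ii)} As $k\to\infty$, the pair $(X,a_k(f)/\sigma_k)$ converges in law to $(X,\Sigma(f)^{1/p}S)$. Here $S$ is independent of $X$, $\E e^{iuS}=e^{-|u|^p}$, and
\[
\Sigma(f)=\begin{cases}\displaystyle c_\gamma\int|f(x)|^pe^{(p-1)d\,g(x,x)}M'(\d x),&\gamma>0,\\[8pt]
\displaystyle\frac{v_d}{2\pi}\int_{\pi/4}^{3\pi/4}M\big(2\sqrt d\cos\theta;\,f^2e^{d\,g(\cdot,\cdot)}\big)\,\d\theta,&\gamma=0.\end{cases}
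\]
The constant $c_\gamma\in(0,\infty)$ depends only on $\gamma$ and $d$. If $\|f\|_{L^2}>0$, then $\Sigma(f)>0$ almost surely, and
\[
\E|a_k(f)|^q\sim\E[\Sigma(f)^{q/p}]\,\E[|S|^q]\;\sigma_k^q .
\]
\end{theorem}

For $\gamma>0$ the range $q<p$ is optimal, since $\E|S|^p=\infty$. We identify $c_\gamma$ as a limit, but we have no closed formula for it. For $\gamma=0$ the theorem is a central limit theorem for the Wick powers $\wick{X^k}$. Only half of their variance survives in the limit: the second moment of $a_k(f)/\sigma_k$ tends to $v_d\int f^2e^{dg}$, which equals $4\E\Sigma(f)$, while that of the limit is $2\E\Sigma(f)$.

\medskip\noindent\textbf{Consequences.} The power series of \cite[Theorem 1.1]{Jeg} was shown there to converge for $|z-\gamma|<R$. We can now say exactly where it converges.

\begin{corollary}\label{C:main}
Let $f$ be a test function with $\|f\|_{L^2}>0$.

\textup{(a)} If $\gamma>0$, then $\sum_k|a_k(f)|R^k<\infty$ almost surely. Moreover, for $1\le q<p$,
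\[
\sup_{|z-\gamma|\le R}\Big|\int\wick{e^{zX_\eps}}f\,\d x-\sum_{k\ge0}a_k(f)(z-\gamma)^k\Big|\xrightarrow[\eps\to0]{}0\quad\text{in }L^q.
\]

\textup{(b)} If $\gamma=0$, then almost surely the series diverges at every point of the circle $|z|=\sqrt d$.

\textup{(c)} Almost surely, $M(\cdot;f)$ has no analytic continuation across any point of $\partial\eye$. In particular, for every $\gamma$ the radius of convergence is exactly $R$.
\end{corollary}

\subsection{Context}\label{SS:context}

Analyticity on $\eye$ was proved in \cite{JSW}, and convergence of the mollified chaos on $\eye$ in \cite{Lac1}. The bound from \cite{Jeg} recalled above is the closest earlier result. We know of no earlier lower bound or limit theorem for $a_k(f)$ as $k\to\infty$, apart from the exact second moment at $\gamma=0$.

Lacoin has studied fixed parameters $z\in\partial\eye$ as $\eps\to0$. On the open straight sides of $\partial\eye$ the chaos converges \cite{Lac3}. On the circular arcs it converges, after rescaling, to a white noise with a GMC intensity \cite{Lac2}. Chen and Pain \cite{CP} study the approach to the critical point for branching Brownian motion, and list the boundary behaviour of complex GMC as an open question.

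For branching random walks, stable fluctuations of the additive martingale on the straight sides were found by Iksanov, Kolesko and Meiners \cite{IKM}. Proposition \ref{P:stable} below is a continuum relative of their result, on a shorter time window. Gaussian mixtures also arise for the \emph{spatial} Taylor coefficients of holomorphic chaos \cite{NPS}.

Several of our tools are borrowed.
\begin{itemize}
\item The use of martingale brackets, and the reduction to $*$-scale invariant fields by a small perturbation, follow \cite{JSW,Lac2}.
\item Barrier estimates and the Bessel description of the field near a high point come from the study of extremes \cite{Aid,Mad,BL,BH}.
\item The idea of deducing the convergence of a constant from a limit theorem with a cutoff is taken from \cite{BDZ}.
\end{itemize}

\subsection{Strategy}\label{SS:strategy}

For a $*$-scale invariant field, $a_k(f)$ is the terminal value of a martingale indexed by the logarithmic scale $t$. Only the scales $t=k/R^2+O(\sqrt k)$ contribute.

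When $\gamma=0$, the bracket of this martingale obeys a law of large numbers. When $\gamma>0$, a saddle point computation replaces the martingale by the chaos at the point $z_*$ where the circle $|z-\gamma|=R$ touches $\partial\eye$. The bracket is then carried by finitely many clusters of high points, and does not concentrate. We apply It\^o's formula to the characteristic function, and use the bracket itself to select a cluster. The selected cluster decouples from the rest of the field. This gives a linear differential equation whose solution is the stable law.

\subsection{Organisation}

Section \ref{S:setup} introduces the $*$-scale invariant field and states the result for it. Section \ref{S:prelim} contains the preliminary estimates and the case $\gamma=0$. Section \ref{S:stable} treats $\gamma>0$. Section \ref{S:general} passes to general fields and proves Theorem \ref{T:main} and Corollary \ref{C:main}.

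\section{Setup}\label{S:setup}

Fix once and for all a radial $\phi\in C_c^\infty(B(0,1/2))$ with $\phi\ge0$ and $\|\phi\|_{L^2}=1$. Let $\kappa=\phi*\phi$. Let $(X_t(x))$ be the centred Gaussian field, continuous in $t$ and smooth in $x$, with
\[
\E[X_s(x)X_t(y)]=\int_0^{s\wedge t}\kappa(e^r(x-y))\,\d r,
\]
and let $(\F_t)$ be its filtration. The $*$-scale invariant field is $X^*=\lim_tX_t$. Set
\[
\mathfrak l(y)=\int_0^\infty(1-\kappa(e^{-r}y))\,\d r .
\]
This function is smooth and radial. The field $X^*$ satisfies our assumptions with $g(x,y)=\mathfrak l(x-y)-\mathfrak l(1)$, so that $g(x,x)=g_*:=-\mathfrak l(1)$.

We use two properties throughout. The increments of $X_t$ after time $s$, with space dilated by $e^s$, form a copy of the field that is independent of $\F_s$. These increments are independent on sets at distance at least $e^{-s}$ from each other.

Let $V_t=\gc^2t-\gc X_t$ and $M_t(z;f)=\int f\,\wick{e^{zX_t}}\d x$. Then
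\begin{equation}\label{E:wickV}
\wick{e^{zX_t}}=\exp\big(dt-(\gc-z)^2t/2-zV_t/\gc\big).
\end{equation}
For every bounded Borel set $E$ of positive measure, almost surely \cite{DRSV,Lac4},
\begin{equation}\label{E:crit}
\int_Ee^{dt-V_t}\d x\to0,\qquad\int_EV_te^{dt-V_t}\d x\to\gc M'(E)\in(0,\infty).
\end{equation}

\medskip\noindent\textbf{Symbols.} We need test functions that depend on the complex parameter. Put $z_\theta=\gamma+Re^{i\theta}$. A \emph{symbol} is a function $\Psi(\theta,x)=\sum_{j\in\mathbb Z}f_j(x)e^{ij\theta}$, where the $f_j$ are real test functions supported in a common compact set and $\|f_j\|_\infty$ decays faster than any power of $|j|$. Set
\[
\A_k(\Psi)=(k+1)^\nu\sum_{j\le k}R^{k-j}a_{k-j}(f_j),\qquad\|\Psi\|=\sum_j(1+|j|)^2\|f_j\|_{L^2}.
\]
Thus $\A_k(f)=a_k(f)/\sigma_k$. Since $k+1\le(k-j+1)(1+|j|)$ and $\nu<2$, a bound $\|a_k(f)\|_q\le C\sigma_k\|f\|_{L^2}$ implies
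\begin{equation}\label{E:symb}
\sup_k\|\A_k(\Psi)\|_q\le C\|\Psi\|.
\end{equation}
Define $\Sigma(\Psi)$ as in Theorem \ref{T:main}, with $|f|$ replaced by $|\Psi(\pi/4,\cdot)|$ if $\gamma>0$, and by $|\Psi(\theta,\cdot)|$ if $\gamma=0$.

\begin{theorem}\label{T:star}
Let $X=X^*$ and $\gamma\in[0,\gc)$.

\textup{(i)} For $1\le q<p$ and $f$ supported in a fixed compact set, $\|a_k(f)\|_q\le C\sigma_k\|f\|_{L^2}$.

\textup{(ii)} For every symbol $\Psi$ and every bounded $\F_\infty$-measurable $G$,
\[
\E[Ge^{i\A_k(\Psi)}]\to\E[Ge^{-\Sigma(\Psi)}].
\]
\end{theorem}

Condition $a_k^\eps(f)$ on $\F_t$ and let $\eps\to0$. This shows that $\E[a_k(f)|\F_t]$ is the $k$-th Taylor coefficient of $M_t(\cdot;f)$ at $\gamma$. The formulas of Cauchy and It\^o then give
\begin{equation}\label{E:mart}
\begin{gathered}
\A_k(\Psi)=\E\A_k(\Psi)+\int_0^\infty\!\!\int H_t(x)\,\d X_t(x)\,\d x,\\
H_t(x)=\frac{(k+1)^\nu}{2\pi}\int_{-\pi}^\pi\Psi(\theta,x)z_\theta\,\wick{e^{z_\theta X_t(x)}}\,e^{-ik\theta}\d\theta .
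\end{gathered}
\end{equation}
The integrand $H$ is real, and $\E\A_k(\Psi)=(k+1)^\nu\int f_k\to0$. For any real integrand $H$, the bracket of such a stochastic integral has density
\begin{equation}\label{E:bracket}
\mathcal Q(t)=\iint H_t(x)H_t(y)\kappa(e^t(x-y))\,\d x\,\d y\le Ce^{-dt}\int H_t(x)^2\d x .
\end{equation}

\section{Preliminaries}\label{S:prelim}

We write $\pi_k(s)=e^{-s}s^k/k!$. Stirling's formula gives
\begin{equation}\label{E:gamma}
\pi_k(s)\le C(k+1)^{-1/2}e^{-c|s-k|/\sqrt{k+1}}.
\end{equation}

\subsection{Hermite polynomials}

In this subsection $\gamma>0$. Set $z_*=z_{\pi/4}$, $\beta=\Im z_*=R/\sqrt2$ and $\zeta=z_*/\gc$. Then $\Re\zeta=1/p\in(1/2,1)$. Let $\mathsf h_k(x,t)$ be the $k$-th Taylor coefficient at $\gamma$ of $z\mapsto e^{zx-z^2t/2}$. Define
\[
W_t(v)=\Big(1+\frac{|v|}{\sqrt t}\Big)\exp\Big(-\frac vp+\frac{v^2}{8dt}\Big),\qquad\Omega(u)=\sqrt{\frac2{\pi(1-i)}}\;e^{-(1+i)u^2/4}.
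\]

\begin{lemma}\label{L:hermite}
Let $t\ge1$ and $v=\gc^2t-\gc x$.

\textup{(a)} For all $k\ge0$,
\[
|\mathsf h_k(x,t)|+|\partial_x\mathsf h_k(x,t)|\le CR^{-k}(k+1)^{-1/2}e^{-c|R^2t-k|/\sqrt{k+1}}\,e^{dt}W_t(v).
\]

\textup{(b)} Let $\psi(\theta)$ be a finite real linear combination of the $e^{ij\theta}$, and let $L>0$. As $k\to\infty$, uniformly in $R^2t=k+u\sqrt k$ with $|u|\le L$ and in $|v|\le k^{1/4}$,
\[
\frac{\sqrt k\,e^{-dt}}{2\pi}\int_{-\pi}^\pi\psi(\theta)z_\theta e^{z_\theta x-z_\theta^2t/2-ik\theta}\d\theta
=\Re\big[e^{-ik\pi/4}\Omega(u)\psi(\tfrac\pi4)z_*e^{i\beta^2t-\zeta v}\big]+o(1)e^{-v/p}.
\]
\end{lemma}

\begin{proof}
(a) We have $\mathsf h_k=e^{\gamma x-\gamma^2t/2}t^{k/2}{\rm He}_k(y)/k!$. Here ${\rm He}_k$ is the monic Hermite polynomial and $y=(x-\gamma t)/\sqrt t=\sqrt2R\sqrt t-v/(\gc\sqrt t)$. Cram\'er's inequality states that $|{\rm He}_k(y)|\le C\sqrt{k!}\,e^{y^2/4}$. It gives
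\[
|\mathsf h_k|\le CR^{-k}\pi_k(R^2t)^{1/2}e^{dt-v/p+v^2/(8dt)}.
\]
By the Plancherel--Rotach formula \cite[Theorem 8.22.9]{Sze}, this bound improves by a factor $(k+1)^{-1/4}$ when $|y|\le1.9\sqrt k$. If $|y|>1.9\sqrt k$, then $R^2t>1.1k$ or $|v|/\sqrt t\ge c\sqrt k$. In the first case we recover the factor by decreasing $c$ in \eqref{E:gamma}. In the second we recover it from $1+|v|/\sqrt t$. Finally, $\partial_x\mathsf h_k=\gamma\mathsf h_k+\mathsf h_{k-1}$.

(b) The integrals over $[0,\pi]$ and $[-\pi,0]$ are complex conjugates. By \eqref{E:wickV}, the exponent is $dt+R^2t\,\Phi(\theta)-ik\theta-z_\theta v/\gc$, where $\Phi(\theta)=-(\sqrt2-e^{i\theta})^2/2$. On $[0,\pi]$,
\[
\Re\Phi(\theta)=-\tfrac12(\sqrt2\cos\theta-1)^2\le-c(\theta-\pi/4)^2 .
\]
At $\theta=\pi/4$ we have $\Phi=i/2$, $\Phi'=i$ and $\Phi''=-1+i$. Put $\theta=\pi/4+s/\sqrt k$. For bounded $s$ the exponent equals
\[
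dt+i\beta^2t-ik\pi/4-\zeta v+ius-(1-i)s^2/2+o(1).
\]
For all $s$ its real part is at most $dt-v/p-cs^2+C|s|$. Dominated convergence concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:star} when $\gamma=0$}\label{SS:zero}

Here $z_\theta=\sqrt d\,e^{i\theta}$. For any field satisfying our assumptions, the covariance $C_\eps$ of $X_\eps$ obeys $|C_\eps(x,y)|\le\log_+(1/|x-y|)+C$ on $K\times K$. Therefore
\[
\E[a_k^\eps(f)^2]=\frac1{k!}\iint f(x)f(y)C_\eps(x,y)^k\,\d x\,\d y\le\frac C{k!}\|f\|_{L^2}^2\int_0^\infty(s+C)^ke^{-ds}\d s\le Cd^{-k}\|f\|^2_{L^2}.
\]
This proves part (i) of Theorems \ref{T:main} and \ref{T:star} when $\gamma=0$.

Wick powers of different orders are orthogonal, so $\E[\A_k(\Psi)^2]\le C\iint|\Psi|^2$. Also $\sqrt\Sigma$ is a seminorm, and $\E\Sigma(\Psi)\le C\iint|\Psi|^2$. By density, we may assume in (ii) that $\Psi$ is a finite sum of symbols $\psi(\theta)f(x)$, with $f$ smooth and $\psi$ vanishing near $\pm\pi/4$ and $\pm3\pi/4$.

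\medskip\noindent\textbf{Step 1: angles inside the eye.} The series defining $\A_k$ converges absolutely. By Abel's theorem, almost surely,
\begin{equation}\label{E:abel}
\A_k(\psi f)=\lim_{r\uparrow1}\frac1{2\pi}\int_{-\pi}^\pi\psi(\theta)M(rz_\theta;f)e^{-ik\theta}\d\theta .
\end{equation}
If $|\cos\theta|>1/\sqrt2$ on the support of $\psi$, these points $z_\theta$ lie in $\eye$. Then $\A_k(\psi f)\to0$ by the Riemann--Lebesgue lemma. So we may assume that $\alpha_\theta:=2\sqrt d\cos\theta$ satisfies $|\alpha_\theta|\le\alpha$ on the support of $\Psi$, for some $\alpha\in(0,\gc)$.

\medskip\noindent\textbf{Step 2: the time window.} In \eqref{E:mart} we have $H_t=\sum_{m\ge0}f_{k-m-1}d^{(m+1)/2}\wick{X_t^m}/m!$. Hence
\[
\E\mathcal Q(t)\le C\sum_m\|f_{k-m-1}\|_{L^2}^2\,\pi_m(dt).
\]
By \eqref{E:gamma}, $\sqrt k\,\E\mathcal Q(t)$ is bounded. The integral of $\E\mathcal Q$ over $\{|dt-k|>L\sqrt k\}$ tends to $0$ as $k\to\infty$ and then $L\to\infty$. From now on $dt=k+u\sqrt k$ with $u$ fixed, and $T=k^{1/4}$.

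\medskip\noindent\textbf{Step 3: concentration.} Split the $x$-integral defining $\mathcal Q(t)$ into cubes $E$ of side $e^{-T}$, and call the pieces $\mathcal Q_E$. Given $\F_T$, they have a finite range of dependence. We have $|\wick{e^{z_\theta X_t}}|^2=e^{dt}\wick{e^{\alpha_\theta X_t}}$. Hence
\[
|\mathcal Q_E|\le C\int_{|\alpha_\theta|\le\alpha}M_t(\alpha_\theta;\one_{3E})\,\d\theta ,
\]
where $3E$ is the concentric cube of triple side. Fix $1<r<2\wedge(2d/\alpha^2)$. The standard moment bound for real GMC \cite[Section 2]{RV} is
\[
\E[M(\alpha;\one_{3E})^r]\le Ce^{-T(dr-r(r-1)\alpha^2/2)} .
\]
By Jensen's inequality it also holds for $M_t(\alpha';\cdot)$ with $|\alpha'|\le\alpha$. Divide the cubes into finitely many conditionally independent families and apply the von Bahr--Esseen inequality \cite{vBE}. We get
\[
\E\big|\mathcal Q(t)-\E[\mathcal Q(t)|\F_T]\big|^r\le C\sum_E\E|\mathcal Q_E|^r\le Ce^{-T(r-1)(d-r\alpha^2/2)}=o(k^{-r/2}).
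\]

\noindent\textbf{Step 4: the conditional mean.} In \eqref{E:bracket}, write $H_t(x)$ as an integral over $\theta$ and $H_t(y)=\overline{H_t(y)}$ as an integral over $\theta'$. Set $z=z_\theta$, $z'=\overline{z_{\theta'}}$, $\eta=\theta-\theta'\in(-\pi,\pi]$ and $y=x+e^{-t}w$. Then $zz'=de^{i\eta}$.

The covariance of $X_t-X_T$ at $x$ and $y$ is $t-T-\mathfrak l(w)+O(e^{T-t})$. We replace $y$ by $x$ in $\Psi$ and in $X_T$. Up to an error $O(e^{CT-t})$ in $L^1$, we find that $\E[\mathcal Q(t)|\F_T]$ equals
\[
\frac1{4\pi^2}\iint zz'\,e^{-ik\eta+dt(e^{i\eta}-1)}\Big(\int\kappa(w)e^{-zz'\mathfrak l(w)}\d w\Big)M_T\big(z+z';\Psi(\theta,\cdot)\overline{\Psi(\theta',\cdot)}\big)\,\d\theta\,\d\theta' .
\]
The first exponential has modulus at most $e^{-ck\eta^2}$. The last factor has $L^1$ norm at most $Ce^{dT\eta^2/2}$. Put $\eta=s/\sqrt k$. The first exponential tends to $e^{ius-s^2/2}$. The last factor is within $O(\sqrt{T/k})$ in $L^1$ of $M_T(\alpha_\theta;|\Psi(\theta,\cdot)|^2)$, which converges in $L^1$. By dominated convergence and Step 3,
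\[
\sqrt k\,\mathcal Q(t)\xrightarrow{L^1}\frac{d\,\mathcal J\,e^{-u^2/2}}{(2\pi)^{3/2}}\int_{-\pi}^\pi M(\alpha_\theta;|\Psi(\theta,\cdot)|^2)\,\d\theta,\qquad\mathcal J=\int\kappa\,e^{-d\,\mathfrak l}.
\]
In the radial variable, $r\mathfrak l'(r)=1-\kappa(r)$. So the derivative of $r^de^{-d\,\mathfrak l(r)}$ is $d\,r^{d-1}\kappa(r)e^{-d\,\mathfrak l(r)}$, and $\mathcal J=v_de^{dg_*}$. Integrating in $u$ and using Step 2, we obtain $\int_0^\infty\mathcal Q(t)\,\d t\to2\Sigma(\Psi)$ in $L^1$.

\medskip\noindent\textbf{Step 5: conclusion.} It suffices to treat $\F_{t_0}$-measurable $G$ with $|G|\le1$, for a fixed $t_0$. Let $\delta>0$. Increasing $t_0$, choose an $\F_{t_0}$-measurable $\Sigma'\ge0$ with $\P(|\Sigma'-\Sigma(\Psi)|>\delta)<\delta$.

Let $N$ be the part of the martingale \eqref{E:mart} after time $t_0$, stopped when its bracket reaches $2\Sigma'+3\delta$. The part before $t_0$ tends to $0$ in $L^2$ by Step 2. The martingale property gives
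\[
\E[Ge^{iN+\langle N\rangle/2-\Sigma'}]=\E[Ge^{-\Sigma'}].
\]
The left integrand is bounded. For large $k$ it is within $O(\delta)$ of $Ge^{i\A_k(\Psi)}$ with probability $1-O(\delta)$. Let $k\to\infty$ and then $\delta\to0$.\qed

\subsection{Basic properties of the $*$-scale invariant field}

From here to the end of Section \ref{S:stable}, $\gamma>0$. We fix a closed cube $\K$ containing the $2$-neighbourhood of the supports of all test functions considered.

Let $B$ be a Brownian motion with variance $2d$ per unit time, and let $\mathsf g_t$ be the density of $B_t$. Three-dimensional Bessel processes are taken with the same variance. By Girsanov's theorem,
\begin{equation}\label{E:many}
e^{dt}\,\E[\Phi(V_s(x),s\le t)]=\E[e^{B_t}\Phi(B_s,s\le t)].
\end{equation}
The kernel of $B$ killed at $0$ is $\mathsf p_t(u,v)=\mathsf g_t(u-v)(1-e^{-uv/(dt)})$. With $c_0=(4\pi d^3)^{-1/2}$, it satisfies
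\begin{equation}\label{E:killed}
\mathsf p_t(u,v)\le c_0uv\,t^{-3/2},\qquad\int v\,\mathsf p_t(u,v)\,\d v=u,\qquad\int\mathsf p_t(u,v)\,\d v\le Cu/\sqrt t .
\end{equation}
The first bound is an asymptotic equivalence when $u,v=o(\sqrt t)$.

\medskip\noindent\textbf{Barriers.} For real numbers $n,A,L\ge1$ and $\vartheta\in[0,1]$, set
\[
n_0=n-\tfrac12\sqrt n,\qquad\bar n=n+L\sqrt n,\qquad b=\log n-A .
\]
The \emph{barrier} equals $-A$ at times $s<n_0$ and $b+\vartheta$ at times $s\ge n_0$. Let $\tau$ be the infimum of the times at which $\min_\K V_s$ is strictly below the barrier. The parameter $\vartheta$ only serves to avoid atoms in Section \ref{S:stable}.

For $t>n_0$, let $\mathcal E_t$ be the event that $B\ge-A$ on $[0,n_0]$ and $B\ge b$ on $[n_0,t]$. Let $\rho_t$ be the density of $B_t$ on $\mathcal E_t$. The Markov property at $n_0$ and \eqref{E:killed} give, for $h>0$,
\begin{equation}\label{E:rho}
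\rho_t(b+h)\le c_0An_0^{-3/2}\int_0^\infty(v+\log n)\,\mathsf p_{t-n_0}(v,h)\,\d v\le c_0Ah\,n_0^{-3/2}\Big(1+\frac{C\log n}{\sqrt{t-n_0}}\Big).
\end{equation}

\begin{lemma}\label{L:barrier}
Both $\P(\inf_{s\ge0}\min_\K V_s<-A)$ and $\P(\tau\le\bar n)$ are at most $CAe^{-A}$, where $C$ does not depend on $n$, $A$ or $\vartheta$.
\end{lemma}

\begin{proof}
Let $\chi(v)=1/(1+e^{2v})$, $s\ge0$ and $y\in\R$. Divide $\K$ into cubes $E$ of side comparable to $e^{-s}$. Morrey's inequality, applied to $\chi(V_s-y)^{1/(d+1)}$, gives
\[
\sup_E\chi(V_s-y)\le Ce^{ds}\int_E\chi(V_s-y)\big(1+|e^{-s}\nabla V_s|^{d+1}\big)\d x .
\]
Since $\nabla\kappa(0)=0$, the Gaussian vector $e^{-s}\nabla V_s(x)$ is independent of $(V_r(x))_{r\ge0}$. Its variance is bounded.

The variable $\Delta=\sup_{[s,s+1]\times E}(V_s(x)-V_r(x))$ is independent of $\F_s$, and $\E e^{2\Delta}\le C$ by scaling. If $V\le y+1$ somewhere in $[s,s+1]\times E$, then $e^{2\Delta}\sup_E\chi(V_s-y)\ge\chi(1)$.

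Let $\mathcal C$ be a condition on paths up to time $s$. Summing over $E$ and using \eqref{E:many}, we obtain
\[
\P\Big(V_\cdot(x)\in\mathcal C\text{ for all }x\in\K,\ \min_{[s,s+1]\times\K}V\le y+1\Big)\le Ce^y\,\E[e^{-|B_s-y|};B\in\mathcal C].
\]
We apply this to the first unit time interval in which a barrier is crossed, with $\mathcal C$ saying that it was not crossed earlier. With $y=-A$ and $s\in\mathbb N$, \eqref{E:killed} bounds the first probability by $Ce^{-A}(1+A\sum_{s\ge1}s^{-3/2})$.

For a first crossing after $n_0$, take $y=b$ and $s=n_0+j$. Use \eqref{E:killed} for $j=0$ and \eqref{E:rho} for $j\ge1$. The resulting bound is
\[
Ce^bAn^{-3/2}\sum_{0\le j\le(L+1)\sqrt n}\Big(1+\frac{\log n}{\sqrt{j+1}}\Big)\le CAe^{-A}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:window}
Let $1\le q<p$. If $H$ is adapted and $|H_t(x)|\le|f(x)|e^{dt}W_t(V_t(x))$, then for all $n\ge1$,
\[
\Big\|\int_n^{\bar n}\!\!\int H_t(x)\,\d X_t(x)\,\d x\Big\|_q\le Cn^{-1/p}\|f\|_{L^2}.
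\]
\end{lemma}

\begin{proof}
Assume $\|f\|_{L^2}=1$. By \eqref{E:bracket} and the Burkholder--Davis--Gundy inequality, it suffices to bound $\|\sqrt{\mathcal B}\|_q$, where
\[
\mathcal B=\int_n^{\bar n}e^{dt}\int f^2\,W_t(V_t)^2\,\d x\,\d t .
\]
For $t\in[n,\bar n]$ and $y=b+h$ with $h>0$, we claim that
\[
\rho_t(y)\,(1+|y|/\sqrt t)^2e^{y^2/(4dt)}\le C(A+h)^2n^{-3/2}.
\]
If $|y|\le\sqrt t$, this follows from \eqref{E:rho}. If $|y|>\sqrt t$, then $\log n\le\frac34\sqrt n$ forces $|y|\le4(A+h)$, and we use $\rho_t\le\mathsf g_t$.

Since $p<2$, the claim and \eqref{E:many} yield
\[
\E[\mathcal B;\tau>\bar n]\le Cn^{-1}\int_0^\infty(A+h)^2e^{(1-2/p)(b+h)}\d h\le CA^2e^{(2/p-1)A}n^{-2/p}.
\]
For $\lambda\ge e$, choose $A=p\log\lambda$. Lemma \ref{L:barrier} and Markov's inequality give
\[
\P(\mathcal B>\lambda^2n^{-2/p})\le C(\log\lambda)^2\lambda^{-p}.
\]
The lemma follows because $q<p$.
\end{proof}

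The chaos at the point of tangency is, by \eqref{E:wickV},
\[
\M_t(f):=M_t(z_*;f)=e^{i\beta^2t}\int f\,e^{dt-\zeta V_t}\d x,
\]
where $f$ may be complex. Apply Lemma \ref{L:window} on the intervals $[m^2,(m+1)^2]$, $m\ge1$, and the $L^2$ bound on $[0,1]$. Since $\sum m^{-2/p}<\infty$, we get
\begin{equation}\label{E:L1}
\sup_t\E|\M_t(f)|\le C\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{L:branch}
Let $E$ be contained in a ball of radius $e^{1-s}$, and let $\varrho\ge0$. Suppose that, under some probability measure, the increments of $V$ on $E$ after time $s$ are independent of $\F_s$ and have the same law as under $\P$. On the event that $V_s\ge b+1+\varrho$ on $E$, the following hold conditionally on $\F_s$.
\begin{itemize}
\item The probability that $V$ goes below $b+1$ on $E$ after time $s$ is at most $Ce^{-\varrho/2}$.
\item For every $r\ge s$, the expectation of $n^{1/p}|\M_r(f\one_E)|$ is at most $Ce^{A/p}\|f\|_\infty e^{-\varrho/2}$.
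\end{itemize}
\end{lemma}

\begin{proof}
Dilate space by $e^s$. The first claim is then Lemma \ref{L:barrier}. The second is \eqref{E:L1}, applied to the rescaled version of $fe^{-\zeta V_s}\one_E$.
\end{proof}

Finally, set
\[
\D_t(x)=(V_t(x)+A)\,e^{dt-V_t(x)}\one_{\{V_s(x)\ge-A\text{ for all }s\le t\}},\qquad\D_t(E)=\int_E\D_t(x)\,\d x.
\]
Then $\E\D_t(x)=A$. Let $\mathcal H_A=\{\inf_s\min_\K V_s\ge-A\}$. By \eqref{E:crit} and Fatou's lemma, for $E\subset\K$,
\begin{equation}\label{E:D}
\D_t(E)\to\gc M'(E)\ \text{ a.s. on }\mathcal H_A,\qquad\gc\,\E[M'(E);\mathcal H_A]\le A|E| .
\end{equation}

\section{Proof of Theorem \ref{T:star} when $\gamma>0$}\label{S:stable}

We first state the main proposition and deduce the theorem from it. The proposition is proved in Sections \ref{SS:cluster}--\ref{SS:ode}. A \emph{step function} is a finite linear combination of indicators of boxes.

\begin{proposition}\label{P:stable}
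There is $c_*\in(0,\infty)$ with the following property. Let $f$ be a complex step function, and let $\omega:[0,L]\to\C$ be continuous or a step function. For $t\in[n,\bar n]$, set
\[
I_t=n^{1/p}\Re\int_n^t\omega\Big(\frac{s-n}{\sqrt n}\Big)\d\M_s(f).
\]
Then, for every bounded $\F_\infty$-measurable $G$,
\[
\lim_{n\to\infty}\E[Ge^{iI_{\bar n}}]=\E\Big[G\exp\Big(-c_*\int_0^L|\omega(u)|^p\d u\;M'(|f|^p)\Big)\Big].
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:star}, assuming Proposition \ref{P:stable}]
(i) The martingale $\E[a_k(f)|\F_t]$ has integrand $f\,\partial_x\mathsf h_k(X_t,t)$. By Cauchy's estimate on the circle of radius $2R$, its value at time $1$ has $L^2$ norm at most $C(2R)^{-k}\|f\|_{L^2}$. By Lemmas \ref{L:hermite}(a) and \ref{L:window}, its increment over $[m^2,(m+1)^2]$ has $L^q$ norm at most
\[
CR^{-k}(k+1)^{-1/2}\,m^{-2/p}\,\|f\|_{L^2}\sup_{m^2\le t\le(m+1)^2}e^{-c|R^2t-k|/\sqrt{k+1}}.
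\]
The intervals near $k/R^2$ have length of order $\sqrt k$. So the sum over $m\ge1$ is at most $C\sigma_k\|f\|_{L^2}$, which proves (i). The same sum shows that the times with $|R^2t-k|>L\sqrt k$ contribute at most $(Ce^{-cL}+o(1))\sigma_k\|f\|_{L^2}$.

(ii) By \eqref{E:symb}, \eqref{E:D} and Lemma \ref{L:barrier}, both sides of the claim are continuous for $\|\Psi\|$, uniformly in $k$. We may therefore assume that finitely many $f_j$ are nonzero and that they are step functions. We may also fix $k$ modulo $8$.

Let $n=(k-L\sqrt k)/R^2$. By the proof of (i), restricting \eqref{E:mart} to $t\in[n,n+2L\sqrt n/R]$ costs $Ce^{-cL}+o(1)$ in $L^1$. We compare the restricted martingale with that of Proposition \ref{P:stable}, for the choice
\[
f=\Psi(\pi/4,\cdot),\qquad\omega(u)=R^{2/p}e^{-ik\pi/4}\,\Omega(Ru-L),\qquad0\le u\le2L/R .
\]
By Lemma \ref{L:hermite}, the two integrands differ by at most
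\[
Cn^{1/p}e^{dt}W_t(V_t)\big(o(1)+\one_{\{|V_t|>k^{1/4}\}}\big)
\]
on a fixed compact set. The $o(1)$ term is negligible by Lemma \ref{L:window}. The event $V_t<-k^{1/4}$ is excluded with high probability by Lemma \ref{L:barrier}. By \eqref{E:many}, the part $V_t>k^{1/4}$ has expected bracket at most
\[
Cn^{2/p}\int_{k^{1/4}}^\infty(1+y)^2e^{(1-2/p)y}\d y\to0 .
\]
Apply Proposition \ref{P:stable} and let $L\to\infty$. This proves (ii), with
\[
c_\gamma=e^{-(p-1)dg_*}\,c_*R\int_\R|\Omega(u)|^p\d u .\qedhere
\]
\end{proof}

By Lemma \ref{L:window}, it is enough to prove Proposition \ref{P:stable} when $\omega$ is a step function. In Sections \ref{SS:cluster} and \ref{SS:bracket}, the quantities $A$, $L$, $f$, $\omega$ and $u\in(0,L)$ are fixed, $n\to\infty$, and
\[
t=n+u\sqrt n,\qquad T=n^{1/4}.
\]

\subsection{The field around a high point}\label{SS:cluster}

Fix $x$ within distance $1$ of the support of $f$. Let
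\[
Z_s(y)=-\gc\Big(X_s(y)-\int_0^s\kappa(e^r(y-x))\,\d X_r(x)\Big).
\]
This centred Gaussian field is independent of the path $B_s:=V_s(x)$, and
\begin{equation}\label{E:spine}
V_s(y)=B_s+\int_0^s\big(1-\kappa(e^r(y-x))\big)(\gc^2\,\d r-\d B_r)+Z_s(y).
\end{equation}
The integral is defined pathwise by integration by parts. So any law for $B$ defines a law for the field, with $Z$ independent of $B$. Under any such law, the increments of $V$ after time $s$ on $\{|y-x|\ge e^{-s}\}$ do not involve $B$. Hence Lemma \ref{L:branch} applies to subsets of this region.

For $h>0$, let $\Q=\Q_{x,h}$ be the law on $[0,t]$ obtained when $B$ is Brownian motion conditioned on $\mathcal E_t$ and on $B_t=b+h$. If $\Phi$ is $\F_t$-measurable and vanishes when $\tau<t$, then \eqref{E:many} gives
\begin{equation}\label{E:disint}
e^{dt}\,\E[\Phi]=\int_0^\infty\rho_t(b+h)\,e^{b+h}\,\Q_{x,h}[\Phi]\,\d h .
\end{equation}

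\begin{lemma}\label{L:path}
Fix $h>0$. Then $\rho_t(b+h)\sim c_0Ahn^{-3/2}$ and $\Q(\min_{[T,t-T]}B\ge\log^3n)\to1$. Under $\Q$, the pair of paths $(B_s+A)_{s\le T}$ and $(B_{t-s}-b)_{s\le T}$ is within $o(1)$, in total variation, of two independent three-dimensional Bessel processes started from $A$ and $h$.
\end{lemma}

\begin{proof}
Consider the unnormalised law of $B$, which has mass $\rho_t(b+h)$. Restrict it to the event that $B_T$ and $B_{t-T}$ lie in $[T^{1/3},T]$ and that $B\ge\log^3n$ on $[T,t-T]$. The two end pieces are then independent killed Brownian paths, weighted by
\[
\mathsf p_{t-2T}(B_T-\log^3n,\,B_{t-T}-\log^3n)=(1+o(1))\,c_0n^{-3/2}(B_T+A)(B_{t-T}-b).
\]
A killed Brownian motion weighted by the ratio of its endpoint to its starting point is a Bessel process. For these Bessel processes the restriction on the endpoints has probability tending to $1$. So the restricted mass is $(1+o(1))c_0Ahn^{-3/2}$. By \eqref{E:rho}, this is also an upper bound for the total mass. All the claims follow.
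\end{proof}

Define the annuli $E_j=\{y:e^{j-t}\le|y-x|<e^{j+1-t}\}\cap B(x,e^{-T})$ for $j\in\mathbb N$.

\begin{lemma}\label{L:local}
Fix $\eta>0$ and $u'\in[0,u)$, and let $t'=n+u'\sqrt n$. For an integer $\ell\ge0$, consider the following two events.

\textup{(a)} We have $V_s(y)\ge b+1$ for all $s\in[T,t]$ and $y\in B(x,e^{-T})$, except possibly when $s>t-\ell$ and $|y-x|<e^{\ell-t}$.

\textup{(b)} We have $n^{1/p}\sum_{j\ge\ell}|\M_t(f\one_{E_j})|\le\eta$ and $n^{1/p}|\M_{t'}(f\one_{B(x,e^{-T})})|\le\eta$.

\noindent The $\liminf$ in $n$ of the $\Q$-probability that both hold tends to $1$ as $h+\ell\to\infty$.
\end{lemma}

\begin{proof}
``With high probability'' refers to this iterated limit. Let $\varrho(v)=(h+v)^{1/4}\wedge\log^2n$. We first show that, with high probability,
\begin{equation}\label{E:good}
V_s(y)\ge b+1+\varrho(t-s)\qquad\text{for all }s\in[T,t-\ell],\ |y-x|\le e^{1-s}.
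\end{equation}

A Bessel process $\xi$ started from $h$ has $\P(\inf\xi<\sqrt h)=h^{-1/2}$ for $h\ge1$. It also dominates a Bessel process started from $0$, which almost surely exceeds $v^{1/3}$ at all large times $v$. So, with high probability, $\xi_v\ge1+2(h+v)^{1/4}$ for all $v\ge\ell$. By Lemma \ref{L:path}, with high probability, $B_s\ge b+1+2\varrho(t-s)$ on $[T,t-\ell]$.

Let $\mu_j$ be the oscillation of $B$ on $[t-j-1,t-j]\cap[0,t]$, plus the supremum of $|Z_s(y)|$ over $s$ in this interval and $|y-x|\le e^{1-s}$. We claim that, with high probability,
\begin{equation}\label{E:mu}
\mu_j\le(h+j)^{1/5}\wedge\log n\qquad\text{for all }j\ge\ell .
\end{equation}
This follows from a union bound and three observations.
\begin{itemize}
\item After rescaling, the field $Z$ on the $j$-th set has bounded variance and a uniformly H\"older canonical metric. By the inequalities of Dudley and Borell--TIS, its supremum has Gaussian tails, uniformly in $j$.
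\item For $j\le T-1$ we may replace $B$ by a Bessel process. Its oscillation is bounded by that of a three-dimensional Brownian motion.
\item For $j>T-1$ we use that the $\Q$-law of $B$ on $[0,t-1]$ has density at most $C/\rho_t(b+h)=O(n^{3/2})$ with respect to Wiener measure. Under Wiener measure, an oscillation of size $\frac12\log n$ has probability at most $e^{-c\log^2n}$.
\end{itemize}
For $|y-x|\le e^{1-s}$ and $r\le s$, the function $1-\kappa(e^r(y-x))$ and its $r$-derivative are $O(e^{-2(s-r)})$. Integrating by parts in \eqref{E:spine} and using \eqref{E:mu}, we get for $s\le t-\ell$
\[
|V_s(y)-B_s|\le C+C\sum_{j\ge\lfloor t-s\rfloor}e^{-2(j-t+s)}\mu_j\le C\big((h+t-s)^{1/5}\wedge\log n\big)\le\varrho(t-s).
\]
The last inequality holds once $h+\ell$ and $n$ are large. This proves \eqref{E:good}.

Now apply Lemma \ref{L:branch} to each nonempty $E_j$ with $j\ge\ell$, taking $s=t-j$ and $\varrho=\varrho(j)$. The bounds add up to at most
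\[
C\sum_{j\ge\ell}e^{-(h+j)^{1/4}/2}+Cne^{-\frac12\log^2n},
\]
which is small. The points of (a) that are not covered by this argument are covered by \eqref{E:good}. This gives (a) and the first part of (b).

For $\M_{t'}$ we use the annuli with $t-j\le t'$. What remains is a ball of radius at most $e^{1-t'}$. By \eqref{E:good}, it contributes at most $Ce^{-\varrho(t-t')/p}\to0$.
\end{proof}

\noindent\textbf{The limiting cluster.} Let $\Upsilon^n_v(y)=V_{t-v}(x+e^{-t}y)-V_t(x)$. Under $\P_h$, let $\xi$ be a three-dimensional Bessel process started from $h$. Let $\hat Z$ be an independent centred Gaussian field with
\[
\E[\hat Z_v(y)\hat Z_{v'}(y')]=\gc^2\int_{v\vee v'}^\infty\big[\kappa(e^{-r}(y-y'))-\kappa(e^{-r}y)\kappa(e^{-r}y')\big]\d r .
\]
Define, for $v\ge0$ and $y\in\R^d$,
\[
\Upsilon_v(y)=\xi_v-h+\int_v^\infty\big(1-\kappa(e^{-r}y)\big)(\gc^2\,\d r+\d\xi_r)+\hat Z_v(y).
\]
Let $\Pi_\ell=[0,\ell]\times\overline{B(0,e^\ell)}$. In \eqref{E:spine}, the times before $t-T$ contribute $o(1)$ to $\Upsilon^n$ in probability, uniformly on $\Pi_\ell$. Indeed, they carry a factor $O(e^{-T})$, and the increments of $B$ are at most polynomial in $n$ by \eqref{E:mu}. By Lemma \ref{L:path}, $\Upsilon^n$ therefore converges in law under $\Q$ to $\Upsilon$, uniformly on each $\Pi_\ell$.

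We pass to the limit in Lemma \ref{L:local}. Part (b), with $f=1$ near $x$, shows that the integrals $\int_{|y|<e^\ell}e^{-\zeta\Upsilon_0(y)}\d y$ are Cauchy in $\P_h$-probability as $\ell\to\infty$. We call their limit $\mathcal S$. Part (a), with $\ell=0$, shows that
\begin{equation}\label{E:hlarge}
\P_h(\inf\Upsilon\ge1-h)\to1\qquad\text{as }h\to\infty .
\end{equation}
A real random variable has at most countably many atoms. By Fubini's theorem, we can now fix $\vartheta\in[0,1]$ such that
\begin{equation}\label{E:noatom}
\P_h\big(\min\nolimits_{\Pi_\ell}\Upsilon=\vartheta-h\big)=0\qquad\text{for all }\ell\text{ and almost every }h.
\end{equation}
This choice does not depend on $A$, $L$, $f$ or $\omega$.

\subsection{The mean of the bracket}\label{SS:bracket}

For $\lambda\in\C$ and a continuous function $\Upsilon_0$ on $\R^d$, set
\[
\mathfrak m(\lambda,\Upsilon_0)=\int\phi(v)\,\frac{\big(\int\Re[\lambda z_*e^{-\zeta\Upsilon_0(y-v)}]\,\phi(y)\,\d y\big)^2}{\int e^{-2\Upsilon_0(y-v)/p}\,\phi(y)\,\d y}\,\d v .
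\]
By the Cauchy--Schwarz inequality, $0\le\mathfrak m\le C|\lambda|^2$. For $A\ge0$ define
\[
\Gamma_A(\lambda)=\frac{c_0}2\int_0^\infty he^{h-A}\,\E_h\Big[\mathfrak m(\lambda e^{-\zeta(h-A)},\Upsilon_0)\,e^{i\Re(\lambda e^{-\zeta(h-A)}\mathcal S)};\ \inf\Upsilon\ge\vartheta-h\Big]\d h .
\]
The integral converges because $p<2$. Let $\Gamma(r)$ be the average of $\Gamma_0$ over the circle $|\lambda|=r$. It is real, since $\Gamma_0(-\lambda)=\overline{\Gamma_0(\lambda)}$. The average of $\Gamma_A$ over the same circle is $e^{-A}\Gamma(e^{A/p}r)$.

\begin{lemma}\label{L:positive}
The function $\Gamma$ is not identically zero.
\end{lemma}

\begin{proof}
Let $\bar{\mathfrak m}$ be the average of $\mathfrak m(\lambda,\Upsilon_0)$ over $|\lambda|=1$. As $r\to0$,
\[
\frac{\Gamma(r)}{r^2}\to\frac{c_0}2\int_0^\infty he^{(1-2/p)h}\,\E_h[\bar{\mathfrak m};\inf\Upsilon\ge\vartheta-h]\,\d h .
\]
We have $\bar{\mathfrak m}>0$ as soon as $\sup_{|y|\le1}|\Upsilon_0|$ is small. Moreover,
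\[
\sup_{|y|\le1}|\Upsilon_0|\le C\int_0^\infty e^{-2v}|\xi_v-h+\gc^2v|\,\d v+\sup_{|y|\le1}|\hat Z_0| .
\]
The two terms are independent, and $\xi-h$ converges to a Brownian motion as $h\to\infty$. So each term is small with a probability that stays bounded away from $0$. By \eqref{E:hlarge}, the integrand in the limit above is positive for all large $h$.
\end{proof}

Set $\mathsf e(t)=e^{i\beta^2t}n^{-i\Im\zeta}$ and $U_t=V_t-\log n$. Then
\begin{equation}\label{E:MU}
n^{1/p}\M_t(f)=\mathsf e(t)\int f\,e^{dt-\zeta U_t}\d x .
\end{equation}

\begin{lemma}\label{L:key}
Suppose that $\omega$ is continuous at $u$. Uniformly over $\F_T$-measurable $G$ with $|G|\le1$,
\[
\frac{\sqrt n}2\,\E\Big[Ge^{iI_t}\one_{t\le\tau}\frac{\d\langle I\rangle_t}{\d t}\Big]
-\int\Gamma_A\big(\omega(u)f(x)\mathsf e(t)\big)\,\E\big[Ge^{iI_t}\one_{t\le\tau}\D_T(x)\big]\d x\longrightarrow0 .
\]
Both terms are bounded uniformly in $n$ and $u$.
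\end{lemma}

\begin{proof}
\textbf{Step 1: assigning the bracket to points.} Let $w=e^{-2U_t/p}$, and define
\[
J(x)=\int\Re\big[z_*\omega(u)\mathsf e(t)\,(fe^{-\zeta U_t})(x+e^{-t}y)\big]\phi(y)\,\d y,\qquad\bar w(x)=\int w(x+e^{-t}y)\phi(y)\,\d y .
\]
Since $\kappa=\phi*\phi$, the density of the bracket is $e^{dt}\int J^2\d x$. Write $J^2=\bar w\cdot J^2/\bar w$ and change variables. This gives
\[
\frac{\d\langle I\rangle_t}{\d t}=e^{dt}\int m_t(x)\,\d x,\qquad m_t(x)=w(x)\int\phi(v)\,\frac{J^2}{\bar w}(x-e^{-t}v)\,\d v\le Cw(x).
\]
Under $\Q_{x,h}$ we have $U_t(x)=h-A$. For almost every $x$, the function $f$ is constant near $x$. For such $x$ and large $n$,
\[
m_t(x)=\mathfrak m(\lambda,\Upsilon_0^n),\qquad\lambda=\omega(u)f(x)\mathsf e(t)e^{-\zeta(h-A)} .
\]
By \eqref{E:disint}, the first term in the lemma equals
\[
\frac12\iint n^{3/2}\rho_t(b+h)\,e^{h-A}\,\Q_{x,h}\big[Ge^{iI_t}\one_{t\le\tau}m_t(x)\big]\,\d h\,\d x .
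\]
By \eqref{E:rho}, the integrand is at most $Che^{(1-2/p)h}$. This proves the boundedness claim. By Lemma \ref{L:path} and dominated convergence, it remains to prove, for almost every $(x,h)$, that
\begin{multline}\label{E:factor}
\Q\big[Ge^{iI_t}\one_{t\le\tau}m_t(x)\big]\\
=\frac1A\E\big[Ge^{iI_t}\one_{t\le\tau}\D_T(x)\big]\;\E_h\big[\mathfrak m(\lambda,\Upsilon_0)e^{i\Re(\lambda\mathcal S)};\inf\Upsilon\ge\vartheta-h\big]+o(1).
\end{multline}

\textbf{Step 2: near and far parts.} Because $\omega$ is a step function, $I_t$ is the real part of a finite linear combination of terms. One term is $\omega(u)n^{1/p}\M_t(f)$. The others are constant multiples of $n^{1/p}\M_{t'}(f)$, with $t'=n+u'\sqrt n$ and $u'<u$.

Let $I^{\rm far}_t$ be $I_t$ with $f$ set to zero on $B(x,e^{-T})$. Let $\one_{\rm far}$ indicate that the barrier is respected on $[0,T]\times\K$ and on $[0,t]\times(\K\setminus B(x,e^{-T}))$. Put
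\[
\mathcal R=G\,e^{iI_t^{\rm far}}\one_{\rm far}.
\]
This variable depends only on $(B,Z)$ up to time $T$ and on the later increments of $Z$ outside $B(x,e^{-T})$. By Lemma \ref{L:local} and \eqref{E:MU}, the left side of \eqref{E:factor} equals
\[
\Q\Big[\mathcal R\cdot\mathfrak m(\lambda,\Upsilon^n_0)\exp\Big(i\Re\lambda\!\int_{|y|<e^\ell}e^{-\zeta\Upsilon_0^n}\d y\Big);\ \min_{\Pi_\ell}\Upsilon^n\ge\vartheta-h\Big],
\]
up to an error that vanishes as $n\to\infty$ and then $\ell\to\infty$.

Up to $o(1)$, the field $\Upsilon^n$ on $\Pi_\ell$ depends only on $(B_{t-s})_{s\le T}$ and on the increments of $Z$ after time $t-T$ on $\overline{B(x,e^{\ell-t})}$. These increments are independent of the part of $Z$ that enters $\mathcal R$. By Lemma \ref{L:path}, the two ends of $B$ are asymptotically independent in total variation. Hence the expectation factorises up to $o(1)$.

We now use $\Upsilon^n\Rightarrow\Upsilon$ and \eqref{E:noatom}. The convergence of the second factor is uniform for $\lambda$ in bounded sets, by equicontinuity. Letting $\ell\to\infty$, we obtain \eqref{E:factor} with its first factor replaced by $\Q[\mathcal R]$.

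\textbf{Step 3: the far part.} Let $\Q'=A^{-1}\D_T(x)\,\P$. Under $\Q'$, the field up to time $T$ is given by \eqref{E:spine}, with $B+A$ a Bessel process started from $A$. The later increments have their law under $\P$. Lemma \ref{L:path} therefore gives $\Q[\mathcal R]=\Q'[\mathcal R]+o(1)$.

Under $\Q'$, we have $B_T\ge T^{1/3}$ with probability tending to $1$. By \eqref{E:spine}, the oscillation of $V_T$ on $B(x,e^{-T})$ is tight. Apply Lemma \ref{L:branch} to this ball, with $s=T$ and $\varrho=\log^2n$. It shows that $\mathcal R-Ge^{iI_t}\one_{t\le\tau}\to0$ in $\Q'$-probability. This proves \eqref{E:factor}.
\end{proof}

\subsection{Proof of Proposition \ref{P:stable}}\label{SS:ode}

\textbf{Step 1: an approximate martingale.} Let $\bar\tau=\tau\wedge\bar n$. Define the $\F_T$-measurable process
\[
\Lambda_t=\int_0^{(t-n)/\sqrt n}\!\!\int e^{-A}\,\Gamma\big(e^{A/p}|\omega(u)f(x)|\big)\,\D_T(x)\,\d x\,\d u,
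\]
and set $I_t=\Lambda_t=0$ for $t<n$. Fix $N\ge1$. Let $G=G_n$ be $\F_T$-measurable, bounded uniformly in $n$, and zero unless $\D_T(\K)\le N$. We claim that
\begin{equation}\label{E:approx}
\E\big[G\,(e^{iI_{\bar\tau}+\Lambda_{\bar\tau}}-1)\big]\to0 .
\end{equation}
By It\^o's formula, the left side is
\[
\int_n^{\bar n}\E\Big[Ge^{iI_t+\Lambda_t}\one_{t\le\tau}\Big(\frac{\d\Lambda_t}{\d t}-\frac12\frac{\d\langle I\rangle_t}{\d t}\Big)\Big]\d t .
\]
Apply Lemma \ref{L:key} to $Ge^{\Lambda_t}$. Up to $o(1)$, we get a finite sum of terms of the form
\[
\frac1{\sqrt n}\int\varpi(t)\,\E\big[Ge^{iI_t+\Lambda_t}\one_{t\le\tau}\D_T(E)\big]\,\d t .
\]
In each term, $E$ is a box on which $f$ is constant, and $t$ ranges over an interval on which $\omega$ is constant. The function $\varpi$ is the difference between the circle average of $\Gamma_A$ and $\Gamma_A(\omega f\mathsf e(t))$. It is bounded and periodic, with period $2\pi/\beta^2$ and mean zero.

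The boundedness claim of Lemma \ref{L:key} gives $\E[(I_{t'\wedge\tau}-I_{t\wedge\tau})^2]\le C|t'-t|/\sqrt n$. So, over one period, the expectation above changes by at most $Cn^{-1/4}$ plus $C$ times the probability that $\tau$ lies in that period. Summing over the $O(\sqrt n)$ periods proves \eqref{E:approx}.

\medskip\noindent\textbf{Step 2: $\Gamma\ge0$.} Fix $r>0$ and a cube $E$. Take $f=\one_E$, $L=1$ and $\omega\equiv re^{-A/p}$. Let $G$ be the indicator of $\{\D_T(E)\ge1/N,\ \D_T(\K)\le N\}$. By Lemma \ref{L:barrier}, \eqref{E:crit} and \eqref{E:D}, we can choose $A$ and then $N$ so that $\liminf_n\E[G;\tau>\bar n]\ge1/2$.

The variable $\Lambda_{\bar\tau}$ is zero or has the sign of $\Gamma(r)$. On $\{G=1,\tau>\bar n\}$, its modulus is at least $e^{-A}|\Gamma(r)|/N$. Hence
\begin{equation}\label{E:sign}
\Gamma(r)\ne0\quad\Longrightarrow\quad\liminf_n\big|\E[G(e^{\Lambda_{\bar\tau}}-1)]\big|>0 .
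\end{equation}
If $\Gamma(r)<0$, then $|\E[Ge^{iI_{\bar\tau}+\Lambda_{\bar\tau}}]|\le\E[Ge^{\Lambda_{\bar\tau}}]\le\E G-c$ for large $n$. This contradicts \eqref{E:approx}.

\medskip\noindent\textbf{Step 3: removing the barrier.} Return to general $f$ and $\omega$. Let $G_0$ be $\F_{t_0}$-measurable for a fixed $t_0$, with $|G_0|\le1$. Apply \eqref{E:approx} to $G=G_0e^{-\Lambda_{\bar n}}\one_{\{\D_T(\K)\le N\}}$. By Step 2, $0\le\Lambda_{\bar\tau}\le\Lambda_{\bar n}$. So
\[
\big|\E[G_0e^{iI_{\bar n}}]-\E[G_0e^{-\Lambda_{\bar n}}]\big|\le2\P(\tau\le\bar n)+2\P(\D_T(\K)>N)+o(1).
\]
Let $n\to\infty$ and then $N\to\infty$. By Lemma \ref{L:barrier} and \eqref{E:D},
\begin{multline}\label{E:final}
\limsup_n\Big|\E[G_0e^{iI_{\bar n}}]-\E\Big[G_0\exp\Big(-\gc\int_0^L\!\!\int e^{-A}\Gamma\big(e^{A/p}|\omega(u)f(x)|\big)M'(\d x)\,\d u\Big)\Big]\Big|\\ \le CAe^{-A}.
\end{multline}

\noindent\textbf{Step 4: the constant.} Take $f=\one_E$, $L=1$, $\omega\equiv1$ and $G_0=1$. The first expectation in \eqref{E:final} does not depend on $A$, and the second does not depend on $n$. So the second converges as $A\to\infty$. The Laplace transform of $M'(E)\in(0,\infty)$ is continuous and strictly decreasing. It follows that
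\[
\gc\Gamma(r)/r^p\to c_*\in[0,\infty]\qquad\text{as }r\to\infty .
\]
Letting $A\to\infty$ in \eqref{E:final} now gives the limit in Proposition \ref{P:stable} for $G_0$. By density in $L^1$, it holds for every bounded $G$. It remains to exclude $c_*\in\{0,\infty\}$. For this we take $f=\one_E$, $L=1$ and $\omega$ constant.

If $c_*=\infty$, then $\E e^{i\eta I_{\bar n}}\to0$ for every $\eta>0$. This is impossible, because $I_{\bar n}$ is bounded in $L^1$ by Lemma \ref{L:window}.

If $c_*=0$, then $I_{\bar n}\to0$ in probability. By Lemma \ref{L:window} with $q>1$, the convergence holds in $L^1$. By optional stopping, $I_{\bar\tau}\to0$ in $L^1$ as well. Then \eqref{E:approx} and \eqref{E:sign} force $\Gamma(r)=0$ for every $r$. This contradicts Lemma \ref{L:positive}.\qed

\section{Proof of Theorem \ref{T:main}}\label{S:general}

We indicate the underlying field by a superscript. Let $Y$ be a centred Gaussian field with a H\"older continuous covariance, independent of $X$. Put $y_j=\wick{Y^je^{\gamma Y}}/j!$. Then $a_k^{X+Y,\eps}(f)$ converges in $L^1$, and its limit is
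\begin{equation}\label{E:product}
a_k^{X+Y}(f)=\sum_{j=0}^ka^X_{k-j}(fy_j),\qquad\text{so that}\qquad\A_k^{X+Y}(\Psi)=\A_k^X\big(\Psi\,\wick{e^{z_\theta Y}}\big).
\end{equation}
Here the right sides are defined conditionally on $Y$. This is the argument of \cite[Section 5]{Jeg}. The identity is exact for the mollified fields. Replacing $Y_\eps$ by $Y$ costs a positive power of $\eps$ times a power of $|\log\eps|$.

Similarly, the real chaos measures of $X+Y$ with parameter $\alpha$, including the critical one, are those of $X$ multiplied by $\wick{e^{\alpha Y}}$.

Cauchy's estimate gives $\|y_j(x)\|_2\le C(2R)^{-j}$, where $C$ depends only on a bound for the variance of $Y$. Since $\sum_{j\le k}\sigma_{k-j}(2R)^{-j}\le C\sigma_k$, we obtain the following fact.
\begin{equation}\label{E:stab}
\begin{minipage}{0.85\textwidth}
A bound $\|a_k(f)\|_q\le C\sigma_k\|f\|_{L^2}$ passes from $X$ to $X+Y$, and from $X_\eps$ to $X_\eps+Y_\eps$. The new constant depends on $Y$ only through a bound for its variance.
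\end{minipage}
\end{equation}

The next lemma is a version of the approximation lemma of \cite[Section 2]{Lac2}, which builds on \cite{JSW}. We include a proof because we need our fixed smooth kernel $\kappa$. Fix $s'\in(d,s)$. Let $Y$ be a stationary field, independent of $X$, with spectral density $(1+|\xi|^2)^{-s'/2}$. Its covariance $C_Y$ is H\"older continuous.

\begin{lemma}\label{L:decomp}
Let $K'\subset D$ be compact and $\delta>0$. For $T$ large enough, the field $X+\sqrt\delta\,Y$ has the same law on $K'$ as $X^*(e^T\cdot)+Y_0$. Here $Y_0$ is a centred Gaussian field, independent of $X^*$, with a H\"older continuous covariance.
\end{lemma}

\begin{proof}
Let $C^*$ and $C_T^*$ be the covariances of $X^*$ and $X_T$. Let $\Delta\in H^s(\R^{2d})$ agree with $C-C^*$ near $K'\times K'$. We view kernels as quadratic forms. The form $\Delta$ is continuous on $H^{-s/2}(\R^d)$, and $C_Y$ is a squared norm on $H^{-s'/2}(\R^d)$.

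The field $X^*(e^T\cdot)$ has covariance $C^*-C_T^*$. So it suffices to show that the H\"older continuous kernel $C_T^*+\Delta+\delta C_Y$ is positive semi-definite on $K'$ for large $T$.

If not, there are $T\to\infty$ and signed measures $\mu_T$ on $K'$ with $C_Y(\mu_T)=1$ and $C^*_T(\mu_T)+\Delta(\mu_T)<-\delta$. By Rellich's theorem, a subsequence converges in $H^{-s/2}$ to a distribution $\mu$ supported in $K'$. The forms $C^*_T$ are continuous on this space and increase to $C^*$. Hence $C^*(\mu)+\Delta(\mu)\le-\delta$. Then $C(\mu*\varphi_\eps)<0$ for small $\eps$, which is impossible for a covariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(i)}]
The case $\gamma=0$ was proved in Section \ref{SS:zero}, so let $\gamma>0$. Consider first $X^*$. Its spectral density satisfies $\mathsf s(\xi)\le C|\xi|^{-d}$. Let $Y'$ and $Y''$ be stationary fields, independent of $X^*$, with spectral densities
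\[
\big(|\hat\varphi(\eps\xi)|^2-1\big)_+\mathsf s(\xi)\qquad\text{and}\qquad\big(1-|\hat\varphi(\eps\xi)|^2\big)_+\mathsf s(\xi).
\]
Then $X^*_\eps+Y''$ has the same law as $X^*+Y'$. The function $(|\hat\varphi|^2-1)_+$ has compact support and is $O(|\xi|)$ at the origin. So $Y'$ is smooth, and its variance is bounded uniformly in $\eps>0$.

Averaging over an independent summand removes it from a Wick exponential. Mollify both fields at a further scale and let that scale tend to $0$. Jensen's inequality, Theorem \ref{T:star}(i) and \eqref{E:stab} then give
\[
\|a_k^{X^*,\eps}(f)\|_q\le\|a_k^{X^*+Y'}(f)\|_q\le C\sigma_k\|f\|_{L^2}.
\]
By scaling, the same bound holds for $X^*(e^T\cdot)$ with $T$ fixed. By \eqref{E:stab}, it holds for $X^*(e^T\cdot)+Y_0$.

Apply Lemma \ref{L:decomp} with $\delta=1$, on a compact neighbourhood $K'$ of $K$ that contains the supports of all the mollifiers involved. The bound then holds for $X+Y$. By Jensen's inequality, it holds for $X$.
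\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(ii)}]
We prove more generally that, for every symbol $\Psi$ and every $F\in C_c^\infty(D)$,
\begin{equation}\label{E:general}
\E[e^{i\langle X,F\rangle+i\A_k(\Psi)}]\to\E[e^{i\langle X,F\rangle-\Sigma(\Psi)}].
\end{equation}
Since $\Sigma(u\Psi)=|u|^p\Sigma(\Psi)$, this gives the stated convergence in law. Theorem \ref{T:star} proves \eqref{E:general} for $X^*$. We check that it survives two operations.

\emph{Dilation.} Pass from $X^*$ to $X^*(e^T\cdot)$ and transport the test functions accordingly. Then $\A_k$ and the chaos measures are multiplied by $e^{-dT}$, and $g(x,x)$ decreases by $T$. So $\Sigma$ is multiplied by $e^{-dT}e^{-(p-1)dT}=(e^{-dT})^p$, as required.

\emph{Adding $Y_0$.} Let $z=z_*$ if $\gamma>0$, and let $|z|=\sqrt d$ if $\gamma=0$. In both cases a direct computation gives
\[
|\wick{e^{zY_0}}|^p=\wick{e^{p(\Re z)Y_0}}\;e^{(p-1)d\,\E[Y_0^2]} .
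\]
Here $p\Re z$ equals $\gc$ if $\gamma>0$, and equals $2\sqrt d\cos\theta$ if $\gamma=0$ and $z=z_\theta$. Hence $\Sigma^{X+Y_0}(\Psi)=\Sigma^X(\Psi\,\wick{e^{z_\theta Y_0}})$. Condition on $Y_0$ and use \eqref{E:product}.

By Lemma \ref{L:decomp}, \eqref{E:general} therefore holds for $X^\delta=X+\sqrt\delta\,Y$, for every $\delta>0$. By part (i), \eqref{E:symb} and \eqref{E:product},
\[
\sup_k\E\big|\A_k^{X^\delta}(\Psi)-\A_k^X(\Psi)\big|\le C\,\E\big\|\Psi\,(\wick{e^{z_\theta\sqrt\delta Y}}-1)\big\|\xrightarrow[\delta\to0]{}0 .
\]
Also $\Sigma^{X^\delta}(\Psi)\to\Sigma^X(\Psi)$ and $\langle X^\delta,F\rangle\to\langle X,F\rangle$ in probability. This proves \eqref{E:general} for $X$. The constant $c_\gamma$ was defined from the fixed field $X^*$, so it depends only on $\gamma$ and $d$.

Each real chaos measure of $X^*$ almost surely charges a given set of positive Lebesgue measure. For $M'$ this is \eqref{E:crit}, and in the subcritical case it is classical \cite{RV}. The property passes to $X$ by Lemma \ref{L:decomp}. Hence $\Sigma(f)>0$ almost surely if $\|f\|_{L^2}>0$. The moment asymptotics follow from the uniform integrability given by (i).
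\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(a) By Theorem \ref{T:main}(i) with a slightly larger $q$, each $a_k^\eps(f)$ converges in $L^q$. Moreover $R^k\|a_k^\eps(f)\|_q\le C(k+1)^{-\nu}$, and $\nu>1$. By dominated convergence, $\sum_kR^k\|a_k^\eps(f)-a_k(f)\|_q\to0$. Both claims follow.

(b) If $\Sigma(\Psi)>0$ almost surely, the limit law in \eqref{E:general} has no atom at $0$. By Fatou's lemma,
\begin{equation}\label{E:nonzero}
\P(\A_k(\Psi)\to0)\le\lim_{\eta\to0}\limsup_k\P(|\A_k(\Psi)|\le\eta)=0 .
\end{equation}
Take $\gamma=0$ and $\Psi=f$. Then, almost surely, the terms of the series do not tend to $0$ on the circle.

(c) The set of singular points of $M(\cdot;f)$ on $\partial\eye$ is closed. It is invariant under conjugation, because $f$ is real. It suffices to show that it is almost surely dense.

Let $\gamma\in(0,\gc)$ be rational. By \eqref{E:nonzero}, almost surely the radius of convergence at $\gamma$ is at most $R$. So the circle $|z-\gamma|=R$ contains a singular point. This circle lies in $\eye$ except for $z_*$ and $\overline{z_*}$. Hence both of these points are singular. As $\gamma$ varies they are dense in the two straight sides on the right. The two sides on the left follow by replacing $X$ with $-X$.

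For the arcs, take $\gamma=0$. Let $J\subset(\pi/4,3\pi/4)$ be a closed interval with distinct rational endpoints. Let $\psi\not\equiv0$ be smooth, real, even and supported in $J\cup(-J)$. Then $\Sigma(\psi f)>0$ almost surely. Suppose that the arc $\{z_\theta:\theta\in J\}$ contains no singular point. Then \eqref{E:abel} and the Riemann--Lebesgue lemma give $\A_k(\psi f)\to0$. By \eqref{E:nonzero}, this has probability zero. There are countably many such $J$, so the proof is complete.
\end{proof}

\end{document}
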